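\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\algt}{\mathfrak{t}}
\newcommand{\algh}{\mathfrak{h}}
\newcommand{\NH}{NH_T^{*,\diamond}}
\newcommand{\red}{/\!/}
\newcommand{\age}{\operatorname{age}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dfn}[1]{\textbf{#1}}

\begin{document}

\title{A short proof of orbifold surjectivity for torus quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

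\begin{abstract}
Goldin, Holm and Knutson proved that the inertial cohomology ring of a proper
Hamiltonian $T$-space $Y$ maps onto the rational Chen--Ruan cohomology ring of
the symplectic quotient $Y\red T$. We give a short, self-contained proof of
this theorem. One restriction formula shows that the inertial product is
associative, computes it at the fixed points, and shows that restriction to
the level set is multiplicative. The obstruction bundle is found by asking
when one explicit integral converges. Surjectivity comes from a single
Morse--Bott function, the squared distance from the moment map to a generic
point. We use no index theorem, no minimally degenerate Morse theory, and no
induction on the rank of $T$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{CR}, Chen and Ruan attached a graded ring $H^*_{CR}$ to every almost
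complex orbifold. Additively it is the cohomology of the inertia orbifold, but
its product involves an obstruction bundle built from branched covers of the
sphere, and this makes it hard to compute. For symplectic quotients by a torus
$T$, Goldin, Holm and Knutson \cite{GHK} moved the computation into
equivariant cohomology. They put a product $\smile$ on the \dfn{inertial
cohomology}
$$
\NH(Y):=\bigoplus_{g\in T}H_T^*(Y^g)
$$
of a stably almost complex $T$-manifold $Y$, and extended Kirwan's
surjectivity theorem \cite{K} to this ring. Our aim is to reach their result
by a more direct route.

Recall that a \dfn{Hamiltonian $T$-space} is a symplectic $T$-manifold
$(Y,\omega)$ with an invariant \dfn{moment map} $\Phi:Y\to\algt^*$. This means
that each component $\Phi^\eta=\langle\Phi,\eta\rangle$ satisfies
\begin{equation}\label{eq:moment}
d\Phi^\eta=\omega(\eta_Y,\cdot),
\end{equation}
where $\eta_Y$ is the vector field generated by $\eta\in\algt$. Hence the
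image of $d\Phi_x$ is the annihilator of the infinitesimal stabilizer
$\algt_x$. In particular, $0$ is a regular value exactly when $T$ acts locally
freely on $Z=\Phi^{-1}(0)$, and then $Y\red T=[Z/T]$ is a symplectic orbifold.

\begin{theorem}[{\cite[Theorem 6.4]{GHK}}]\label{thm:main}
Let $Y$ be a Hamiltonian $T$-space whose moment map $\Phi$ is proper and has
$0$ as a regular value, and let $Z=\Phi^{-1}(0)$. With integer coefficients,
restriction is a homomorphism of associative graded rings
$$
\kappa_{NH}:\NH(Y)\longrightarrow\NH(Z),
$$
and $\NH(Z)\cong H^*_{CR}(Y\red T)$ as graded rings. With rational
coefficients, $\kappa_{NH}$ is surjective.
\end{theorem}

In \cite{GHK} some component of $\Phi$ is assumed to be proper and bounded
below, which makes $\Phi$ proper. For surjectivity, $Y^T$ is also assumed to
have finitely many components. We need only the properness of $\Phi$. On the
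way we obtain, for stably almost complex manifolds and over $\Z$, the other
structural results of that paper: the comparison of $\smile$ with the fixed
point product $\star$, associativity, and the identification of the ring for
locally free actions \cite[Theorems 3.6, 3.8 and 4.1]{GHK}.

The theorem has three ingredients. For each we describe the earlier proofs and
what replaces them here.

The first is the \emph{ring structure}. In \cite{GHK} the comparison with
$\star$ is a case analysis, associativity in general is referred to a second
case analysis, and restriction to $Z$ is a separate transversality argument.
The associativity proofs of \cite{FG,He,EJK} balance obstruction bundles
against excess bundles. We never separate the obstruction bundle from the
normal bundle along which one pushes forward. Their sum, the \dfn{carry
bundle}, is unchanged by restriction to a submanifold $X$, and the three
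statements become the cases $X=Y^T$, $X=Y^k$ and $X=Z$ of one formula. The
carries themselves are not new. They are the exponents in the product $\star$
of \cite{GHK}, they arise on multiplying the twist factors of Chen and Hu
\cite{CH}, and the carry bundle represents the coboundary of the logarithmic
trace of \cite{JKK,EJK}.

The second is the \emph{obstruction bundle}. Its description is imported in
\cite{GHK} from Borisov, Chen and Smith \cite{BCS}, and is deduced in
\cite{CH,He} from the index formula of Chen and Ruan. We simply write down the
relevant holomorphic $1$-forms. The answer is a case of the Chevalley--Weil
formula \cite{CW}, and the method is the classical one for hypergeometric
integrals (compare \cite{DM}).

The third and deepest is \emph{surjectivity}, which \cite{GHK} quotes from
\cite{K}. The function $|\Phi|^2$ is usually not Morse--Bott, and Kirwan had
to extend Morse theory to handle it (see also \cite{HK}). The simplest
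alternative known to us divides by one circle at a time. It is due to Goldin
\cite{Go} and was completed by Guillemin, Ginzburg and Karshon
\cite[Appendix G]{GGK}; see \cite{BL} for the history. That argument must
choose the circles suitably, and do Morse theory again on each intermediate
level set. We instead move the center. By Sard's theorem and one Hessian
computation, $|\Phi-\mu|^2$ is Morse--Bott for almost every $\mu$, and the
original argument of Atiyah and Bott \cite{AB} then applies on $Y$ itself. The
generic shift is due to Paradan \cite{P}, who showed that it makes the
critical set smooth and used it to localize integrals. We have not seen it
used to prove surjectivity.

In Section~\ref{sec:product} we construct the ring and prove the restriction
formula. Section~\ref{sec:CR} compares it with Chen--Ruan cohomology, and
Section~\ref{sec:surj} proves surjectivity and completes the proof of
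Theorem~\ref{thm:main}. No result of \cite{GHK}, \cite{BCS} or \cite{K} is
used. Beyond textbook material we quote only the clean intersection formula
and the basic theorem of equivariant Morse--Bott theory, and both are stated
where they are needed.

Throughout, $T$ is compact and connected. Manifolds are second countable and
may be disconnected, and ranks and degrees are read one component at a time.
Coefficients are in $\Z$ unless we say otherwise, and $e(\cdot)$ is the
equivariant Euler class.

\section{The $\smile$ product and the carry bundle}\label{sec:product}

In this section $Y$ is any \dfn{stably almost complex} $T$-manifold. Thus we
are given an invariant complex structure on $V=TY\oplus\R^n$, where $T$ acts
trivially on $\R^n$.

Write $Y^{g,h,\dots}$ for the common fixed set of $g,h,\ldots\in T$. Over it,
$V$ splits into eigenbundles $V_\chi$, indexed by characters of the group
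$\langle g,h,\dots\rangle$. The normal bundle of one such fixed set in another
is a sum of eigenbundles, and so is complex. The \dfn{logweight}
$a_\chi(g)\in[0,1)$ is defined by $\chi(g)=e^{2\pi i a_\chi(g)}$, and the
\dfn{age} of $g$ is the locally constant function
$\age(g)=\sum_\chi a_\chi(g)\rk V_\chi$ on $Y^g$. We grade $\NH(Y)$ by $T$,
and by real numbers after raising degrees in $H_T^*(Y^g)$ by $2\age(g)$.

Over $Y^{g,h}$, consider the three bundles
\begin{equation}\label{eq:three}
C(g,h)=\!\!\bigoplus_{a_\chi(g)+a_\chi(h)\ge1}\!\!V_\chi,\quad
E(g,h)=\!\!\bigoplus_{a_\chi(g)+a_\chi(h)>1}\!\!V_\chi,\quad
\nu(g,h)=\!\!\bigoplus_{a_\chi(g)+a_\chi(h)=1}\!\!V_\chi .
\end{equation}
Plainly $C=E\oplus\nu$. The sum of two logweights is $1$ exactly when
$\chi(gh)=1$ and $\chi$ is nontrivial, so $\nu(g,h)$ is the normal bundle of
the inclusion $i:Y^{g,h}\to Y^{gh}$. The bundle $E(g,h)$ is the
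\dfn{obstruction bundle} of \cite[Definition 3.1]{GHK}, because the sum
$a_\chi(g)+a_\chi(h)+a_\chi((gh)^{-1})$ used there equals
$\lceil a_\chi(g)+a_\chi(h)\rceil$. We call $C(g,h)$ the \dfn{carry bundle},
since $V_\chi$ occurs in it with multiplicity
\begin{equation}\label{eq:carry}
a_\chi(g)+a_\chi(h)-a_\chi(gh)\in\{0,1\}.
\end{equation}

\begin{definition}[\cite{GHK}]
For $\alpha\in H_T^*(Y^g)$ and $\beta\in H_T^*(Y^h)$, set
$$
\alpha\smile\beta:=i_*\big(\alpha\beta\,e(E(g,h))\big)\in H_T^*(Y^{gh}).
$$
Here, as below, classes are restricted to a common domain before they are
multiplied.
\end{definition}

\subsection{Twisted pushforwards}

Let $i:F\to W$ be the inclusion of a closed invariant submanifold whose normal
bundle $\nu$ has an invariant complex structure. For a complex $T$-bundle $C$
on $F$ containing $\nu$, put
$$
(F\subset W)^C_*(a):=i_*\big(a\,e(C/\nu)\big).
$$
This map raises degrees by $2\rk C$. It depends on $C$ only up to isomorphism,
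since the total Chern class of $C/\nu$ is $c(C)/c(\nu)$. In this notation
\begin{equation}\label{eq:product}
\alpha\smile\beta=(Y^{g,h}\subset Y^{gh})^{C(g,h)}_*(\alpha\beta).
\end{equation}

Twisted pushforwards are linear over $H_T^*(W)$, by the projection formula.
For $F'\subset F\subset W$ that formula also gives
\begin{equation}\label{eq:compose}
(F\subset W)_*^{C}\circ(F'\subset F)_*^{C'}=(F'\subset W)_*^{C\oplus C'}.
\end{equation}

Next let $W'\subset W$ be an invariant submanifold that meets $F$
\dfn{cleanly}, so that $F'=F\cap W'$ is a submanifold with $TF'=TF\cap TW'$.
Suppose that the normal bundle $\nu'$ of $i':F'\to W'$ is a complex subbundle
of $\nu|_{F'}$. The \dfn{clean intersection formula}
\cite[Proposition 3.3]{Q} states that
$i_*(a)|_{W'}=i'_*\big(a\,e(\nu/\nu')\big)$. (It records the fact that the
Thom class of $\nu$ restricts on $\nu'$ to the Thom class of $\nu'$ times
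$e(\nu/\nu')$. The equivariant version follows by applying it to
finite-dimensional approximations of the Borel construction.) As
$e(C/\nu)\,e(\nu/\nu')=e(C/\nu')$, the correction term disappears from the
twisted version:
\begin{equation}\label{eq:basechange}
(F\subset W)^C_*(a)\big|_{W'}=(F'\subset W')^C_*(a).
\end{equation}

\subsection{The restriction formula}

Call a closed invariant submanifold $X\subset Y$ \dfn{admissible} if
$(1-g)T_xX$ is a complex subspace of $V_x$ for all $g\in T$ and $x\in X^g$.
Fixed sets are admissible, because for them $T_xX\oplus\R^n$ is already a
complex subspace.

\begin{proposition}\label{prop:restrict}
Let $X\subset Y$ be admissible, and let $\alpha\in H_T^*(Y^g)$ and
$\beta\in H_T^*(Y^h)$. Then
$$
(\alpha\smile\beta)|_{X^{gh}}=(X^{g,h}\subset X^{gh})^{C(g,h)}_*(\alpha\beta),
$$
where $C(g,h)$ is the carry bundle of $Y$.
\end{proposition}

\begin{proof}
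The tangent space of a fixed set is the fixed part of the tangent space, so
$X^{gh}$ meets $Y^{g,h}$ cleanly in $X^{g,h}$. The normal space of $X^{g,h}$
in $X^{gh}$ is the part of $(1-g)T_xX$ fixed by $gh$, which is complex. Now
apply \eqref{eq:basechange} to \eqref{eq:product}.
\end{proof}

\begin{theorem}\label{thm:ring}
The product $\smile$ makes $\NH(Y)$ an associative bigraded ring.
\end{theorem}

\begin{proof}
By \eqref{eq:carry} we have $\rk C(g,h)=\age(g)+\age(h)-\age(gh)$, so degrees
add. Since $C(1,h)=C(g,1)=0$, the class $1\in H_T^*(Y)$ is a unit.

Let $\alpha,\beta,\gamma$ lie in the summands $g,h,k$.
Proposition~\ref{prop:restrict} with $X=Y^k$ computes the restriction of
$\alpha\smile\beta$ to $Y^{gh,k}$. With the projection formula and
\eqref{eq:compose}, it gives
$$
(\alpha\smile\beta)\smile\gamma
=(Y^{g,h,k}\subset Y^{ghk})_*^{C(g,h)\oplus C(gh,k)}(\alpha\beta\gamma).
$$
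Taking $X=Y^g$ gives the same expression for
$\alpha\smile(\beta\smile\gamma)$, with the bundle $C(h,k)\oplus C(g,hk)$. By
\eqref{eq:carry}, each of the two bundles contains $V_\chi$ exactly
$a_\chi(g)+a_\chi(h)+a_\chi(k)-a_\chi(ghk)$ times, so they are isomorphic.
\end{proof}

\begin{corollary}\label{cor:star}
Let $V_\lambda$ be the weight bundles of $V$ over $Y^T$. For
$\alpha\in H_T^*(Y^g)$ and $\beta\in H_T^*(Y^h)$,
$$
(\alpha\smile\beta)|_{Y^T}=\alpha|_{Y^T}\,\beta|_{Y^T}
\prod_\lambda e(V_\lambda)^{a_\lambda(g)+a_\lambda(h)-a_\lambda(gh)} .
$$
That is, restriction to $Y^T$ takes $\smile$ to the product $\star$ of
\cite{GHK}.
\end{corollary}

\begin{proof}
For $X=Y^T$, the twisted pushforward in Proposition~\ref{prop:restrict} is
multiplication by $e(C(g,h))$.
\end{proof}

\begin{corollary}\label{cor:level}
Let $Z$ be a regular level set of an invariant smooth map $Y\to\R^m$. Then $Z$
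is stably almost complex, and the restriction $\NH(Y)\to\NH(Z)$ is a
homomorphism of bigraded rings.
\end{corollary}

\begin{proof}
We have $TY|_Z\cong TZ\oplus\R^m$, with $T$ acting trivially on $\R^m$. Hence
$V|_Z$ is a stably almost complex structure on $Z$, and $(1-g)T_xZ=(1-g)V_x$,
so $Z$ is admissible. The ages and carry bundles of $Z$ are restricted from
$Y$. Proposition~\ref{prop:restrict} with $X=Z$ is therefore the assertion
that restriction is multiplicative.
\end{proof}

\section{Comparison with Chen--Ruan cohomology}\label{sec:CR}

In this section $T$ acts locally freely on a compact stably almost complex
manifold $Z$. We first recall the definition from \cite{CR}, in the case of
the orbifold $\mathcal X=[Z/T]$ (see also \cite[\S2]{CH} and
\cite[Theorem 1]{He}).

Since $T$ is abelian, the inertia orbifold of $\mathcal X$ is
$\coprod_g[Z^g/T]$, and the orbifold of pairs of automorphisms is
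$\coprod_{g,h}[Z^{g,h}/T]$. The cohomology of $[Z^g/T]$ is $H_T^*(Z^g)$. Over
a field of characteristic zero this is the cohomology of the space $Z^g/T$.
Over $\Z$ it is that of the classifying space of the orbifold, which is the
convention of \cite{GHK}. The tangent bundle $T\mathcal X$ is the $T$-bundle
$TZ/\algt$. It differs from $V$ by summands on which $T$ acts trivially, so
the two have the same nontrivial eigenbundles. Only these eigenbundles, with
their complex structures, enter the definition. In particular the Chen--Ruan
degree shift is $2\age(g)$, and $H^*_{CR}(\mathcal X)=\NH(Z)$ as graded
groups.

If $Z^{g,h}$ is nonempty, then $G=\langle g,h\rangle$ is finite. Let
$\Sigma\to\PP^1$ be the $G$-cover branched over $0,1,\infty$, with monodromies
$g,h,(gh)^{-1}$ along positively oriented loops. The Chen--Ruan obstruction
bundle over $Z^{g,h}$ is
$$
E_{CR}(g,h)=\big(H^{0,1}(\Sigma)\otimes T\mathcal X\big)^G,
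$$
with $T$ acting through the second factor. The Chen--Ruan product of $\alpha$
and $\beta$ is $i_*\big(\alpha\beta\,e(E_{CR}(g,h))\big)$. (In \cite{CR} this
class is specified by its Poincar\'e pairing with each $\gamma$, namely the
integral of $\alpha\beta\gamma\,e(E_{CR})$ over $[Z^{g,h}/T]$.) So the only
thing to prove is that $E_{CR}\cong E$.

\begin{lemma}\label{lem:forms}
Let $\chi$ be a character of $G$, and put $a=a_\chi(g)$ and $b=a_\chi(h)$.
Then $(H^{0,1}(\Sigma)\otimes\chi)^G$ has dimension $1$ if $a+b>1$, and is
zero otherwise.
\end{lemma}

\begin{proof}
The complex conjugate of this space consists of the holomorphic $1$-forms
$\theta$ on $\Sigma$ with $t^*\theta=\chi(t)^{-1}\theta$ for all $t\in G$.
Away from the branch points, such forms are the same as multivalued forms on
$\C\setminus\{0,1\}$ with monodromy $e^{-2\pi ia}$ around $0$ and
$e^{-2\pi ib}$ around $1$. These are the forms
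$$
\theta=p(z)\,z^{-a}(z-1)^{-b}\,dz,\qquad
p\ \text{holomorphic on }\C\setminus\{0,1\}.
$$
A holomorphic $1$-form extends across a puncture if and only if it is square
integrable there. So $\theta$ is holomorphic on $\Sigma$ if and only if
$$
\int_{\C}|p(z)|^2\,|z|^{-2a}\,|z-1|^{-2b}\,dx\,dy<\infty .
$$
Expand $p$ in a Laurent series at each puncture, and recall that distinct
monomials are orthogonal on circles. As $0\le a,b<1$, convergence at $0$ and
$1$ says that $p$ is entire. Convergence at $\infty$ then says that only
monomials $z^j$ with $j<a+b-1$ occur. Since $a+b-1<1$, the function $p$ is
constant, and the constant may be nonzero exactly when $a+b>1$.
\end{proof}

\begin{theorem}\label{thm:CR}
There is an isomorphism of graded rings $\NH(Z)\cong H^*_{CR}([Z/T])$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:forms}, the trivial character contributes nothing to
$E_{CR}$, and
$$
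E_{CR}(g,h)=\bigoplus_{\chi\ne1}\big(H^{0,1}(\Sigma)\otimes\chi\big)^G
\otimes V_\chi\cong E(g,h)
$$
as complex $T$-bundles. The two products are thus given by the same formula.
\end{proof}

\section{Surjectivity from a generic distance function}\label{sec:surj}

In this section $M$ is a Hamiltonian $T$-space with proper moment map $\Phi$.
It will later be one of the fixed sets $Y^g$. Write $T=\R^d/\Z^d$, and use the
standard inner product to identify $\algt^*$ with $\algt=\R^d$. The image of
$d\Phi_x$ is then $\algt_x^\perp$.

\subsection{Moving the center}

\begin{definition}
A point $\mu\in\algt$ is \dfn{generic} if $\langle\mu,\lambda\rangle$ is a
regular value of $\Phi^\lambda$ for every nonzero $\lambda\in\Z^d$.
\end{definition}

By Sard's theorem each $\lambda$ excludes a set of measure zero, so almost
every $\mu$ is generic.

\begin{proposition}\label{prop:bott}
If $\mu$ is generic, then $f=\frac12|\Phi-\mu|^2$ is a Morse--Bott function.
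Each critical component $B$ is fixed pointwise by a subtorus $H$ that fixes no
nonzero vector in the negative normal bundle of $B$.
\end{proposition}

\begin{proof}
Fix $x\in M$ and put $\xi=\Phi(x)-\mu$. Then
\begin{equation}\label{eq:expand}
f=\tfrac12|\Phi-\Phi(x)|^2+\Phi^\xi+\text{constant}.
\end{equation}
So $df_x=d\Phi^\xi_x$, and by \eqref{eq:moment} the point $x$ is critical if
and only if $\xi\in\algt_x$. Assume that it is, and let $H$ be the closure of
$\exp(\R\xi)$.

\emph{The Lie algebra $\algh$ of $H$ is all of $\algt_x$.} Both are rational
subspaces, and $\algh\subset\algt_x$. If they differed, some nonzero
$\lambda\in\algt_x\cap\Z^d$ would be orthogonal to $\xi$. Then $x$ would be a
critical point of $\Phi^\lambda$ with value $\langle\mu,\lambda\rangle$,
contrary to genericity.

\emph{The Hessian.} The element $\xi$ acts linearly on $T_xM=W\oplus N$, where
$W$ is its kernel and $N$ is its image. Note that $W$ is the subspace fixed by
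$H$. Differentiating \eqref{eq:moment} shows that the Hessian of $\Phi^\xi$ at
$x$ is $\omega(\xi v,w)$, whose null space is $W$. By \eqref{eq:expand}, the
Hessian of $f$ is
$$
Q(v,w)=\langle d\Phi_xv,\,d\Phi_xw\rangle+\omega(\xi v,w).
$$
Since $\Phi$ is invariant, $d\Phi_x$ vanishes on $N$. Thus $Q$ is the direct
sum of the form $|d\Phi_xv|^2$ on $W$ and a nondegenerate form on $N$. Its
null space is $W\cap\ker d\Phi_x$, and it is nonnegative on $W$.

\emph{The critical set.} Let $F$ be the component of $M^H$ through $x$, so
that $T_xF=W$. By \eqref{eq:moment}, $\Phi$ maps $F$ into the affine space
$\Phi(x)+\algh^\perp$. This map is a submersion at $x$, because
$d\Phi_x(W)=d\Phi_x(T_xM)=\algt_x^\perp=\algh^\perp$. Near $x$, its fiber
$F\cap\Phi^{-1}(\Phi(x))$ is therefore a submanifold whose tangent space at
$x$ is the null space of $Q$. Every point $y$ of this fiber is critical, as
$\Phi(y)-\mu=\xi\in\algt_y$. There are no other critical points near $x$.
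Indeed, take coordinates $(s,t)$ in which the fiber is $\{t=0\}$. The matrix
$\partial^2f/\partial t^2$ is invertible at $x$, so by the implicit function
theorem $\partial f/\partial t$ vanishes nearby only where $t=0$.

This proves that $f$ is Morse--Bott and that $\Phi$ is locally constant on the
critical set. Hence $\xi$ and $H$ are the same at all points of a component
$B$, and $H$ fixes $B$. A vector fixed by $H$ lies in $W$, where $Q\ge0$, so a
nonzero one cannot lie in the negative normal bundle.
\end{proof}

\subsection{Lifting classes from the level set}

What remains is the argument of Atiyah and Bott \cite[\S\S1, 13]{AB}, which we
include in full. We use the following theorem of equivariant Morse theory
\cite{W,AB}. Let $f$ be an invariant Morse--Bott function that is proper and
bounded below, and put $M_c=\{f\le c\}$. Suppose that $c<c'$ are regular
values with at most one critical value between them. Then $M_{c'}$ is
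equivariantly homotopy equivalent, relative to $M_c$, to $M_c$ with the
negative disc bundles of the intervening critical components attached along
their boundaries.

\begin{theorem}[Kirwan]\label{thm:kirwan}
If $0$ is a regular value of the proper moment map $\Phi$, then the
restriction $H_T^*(M;\Q)\to H_T^*(\Phi^{-1}(0);\Q)$ is surjective.
\end{theorem}

\begin{proof}
All coefficients in this proof are rational. Since $\Phi$ is proper, there is
an $r>0$ such that every point of norm at most $2r$ is a regular value. Choose
a generic $\mu$ with $|\mu|<r$, and let $f=\frac12|\Phi-\mu|^2$ and
$c_0=r^2/2$. The closed ball $D$ of radius $r$ about $\mu$ contains $0$ and
consists of regular values of $\Phi$, so $c_0$ is a regular value of $f$.
Ehresmann's theorem, applied with an invariant metric, gives an equivariant
diffeomorphism $M_{c_0}=\Phi^{-1}(D)\cong\Phi^{-1}(0)\times D$. It is
therefore enough to lift classes from $M_{c_0}$ to $M$.

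The function $f$ is proper, and is Morse--Bott by
Proposition~\ref{prop:bott}, so its critical values are discrete. Choose
regular values $c_0<c_1<\cdots$ tending to infinity, with at most one critical
value between any two consecutive ones. Let $B$ be a critical component above
the level $c_0$, with negative normal bundle $\nu^-$ and subtorus $H$.

We claim that $\nu^-$ is orientable and that multiplication by $e(\nu^-)$ is
injective on $H_T^*(B)$. This is clear if $\nu^-=0$. Otherwise, the weights of
$H$ on $\nu^-$ are nonzero and finite in number, so some circle $S\subset H$
fixes no nonzero vector of $\nu^-$. The action of $S$ gives $\nu^-$ a
$T$-invariant complex structure in which $S$ has positive weights
$m_1,\dots,m_\ell$. Write $T=S\times T'$. Since $S$ acts trivially on $B$, we
have $H_T^*(B)=H_{T'}^*(B)[u]$ with $\deg u=2$. Restricting to the group $S$
and to a point of $B$ shows that
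\begin{equation}\label{eq:euler}
e(\nu^-)=m_1\cdots m_\ell\,u^\ell+(\text{lower powers of }u).
\end{equation}
The leading coefficient is invertible, and the claim follows.

By Morse theory and the Thom isomorphism, $H_T^*(M_{c_{j+1}},M_{c_j})$ is the
sum of the groups $H_T^*(B)$, with degrees shifted, over the components $B$
between the two levels. The composite
$$
\bigoplus_BH_T^*(B)\cong H_T^*(M_{c_{j+1}},M_{c_j})
\longrightarrow H_T^*(M_{c_{j+1}})\longrightarrow\bigoplus_BH_T^*(B)
$$
is multiplication by the classes $e(\nu^-)$, and so is injective. Hence the
first arrow is injective. The long exact sequence of the pair now shows that
$H_T^*(M_{c_{j+1}})\to H_T^*(M_{c_j})$ is onto.

A class on $M_{c_0}$ thus lifts to a compatible sequence of classes on the
$M_{c_j}$. By the Milnor exact sequence, every such sequence comes from a
class on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
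Choose an invariant almost complex structure $J$ on $Y$ compatible with
$\omega$. By Theorem~\ref{thm:ring} and Corollary~\ref{cor:level}, the map
$\kappa_{NH}$ is a homomorphism of associative graded rings.

The level set $Z$ is compact, and $T$ acts on it locally freely. Along $Z$,
the orbit directions span a trivial complex subbundle $\algt\oplus J\algt$ of
$TY$. Its orthogonal complement is the tangent bundle of $Y\red T$, with an
almost complex structure compatible with the reduced symplectic form. So the
complex structures used in Section~\ref{sec:CR} are the ones that define
$H^*_{CR}(Y\red T)$, and Theorem~\ref{thm:CR} identifies this ring with
$\NH(Z)$.

Finally, each $Y^g$ is a closed symplectic submanifold of $Y$ with proper
moment map $\Phi|_{Y^g}$. The value $0$ is regular for this map, because $T$
acts locally freely on $Z^g$. By Theorem~\ref{thm:kirwan}, each summand
$H_T^*(Y^g;\Q)\to H_T^*(Z^g;\Q)$ of $\kappa_{NH}$ is surjective.
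\end{proof}

\begin{remark}
If a subgroup $\Gamma\subset T$ contains the stabilizers of all points of $Z$,
then $Z^g$ is empty for $g\notin\Gamma$. So the subring
$\bigoplus_{g\in\Gamma}H_T^*(Y^g;\Q)$ already maps onto
$H^*_{CR}(Y\red T;\Q)$. The kernel of $\kappa_{NH}$ is the sum of the kernels
on the summands. Finding generators for these is the subject of a separate
theorem of Tolman and Weitsman \cite{TW}, which we do not reprove.
\end{remark}

\begin{remark}
Rational coefficients were used only to cancel the integer $m_1\cdots m_\ell$
in \eqref{eq:euler}. Thus $\kappa_{NH}$ is onto over $\Z$ whenever the groups
$H^*_{T'}(B;\Z)$ are torsion-free, for every $Y^g$. When a circle acts on
$\C^N$ with positive weights, the only possible $B$ is the origin. This
recovers the integral surjectivity for weighted projective spaces in
\cite[\S9]{GHK}.
\end{remark}

We close with an example showing what the shift does.

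\begin{example}
Let a $2$-torus act on $\C^2$ with weights $(1,0)$ and $(-1,2)$. With $\omega$
suitably normalized, take
$$
\Phi(z_1,z_2)=\big(|z_1|^2-|z_2|^2,\ 2|z_2|^2-2\big).
$$
Then $0$ is a regular value, and the quotient is a point with stabilizer
$\Z/2$. On the $z_1$-axis we have $|\Phi|^2=|z_1|^4+4$, and the origin is an
isolated degenerate critical point. Now move the center to a small generic
$\mu=(\epsilon,\delta)$ with $\epsilon>0$. On the same axis
$f=\frac12(|z_1|^2-\epsilon)^2+\text{constant}$, and the degenerate point has
split into a nondegenerate point and the nondegenerate critical circle
$|z_1|^2=\epsilon$.
\end{example}

\end{document}
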